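\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\p}{\partial}
\newcommand{\ve}{\epsilon}
\newcommand{\dl}{\delta}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}

\newenvironment{prf}[1][Proof]{\par\smallskip\noindent{\it #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{A Residue Criterion for the Quasitriviality of Deformations of Bihamiltonian Structures of Hydrodynamic Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
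\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a deformation of a holomorphic bihamiltonian structure of hydrodynamic type to be quasitrivial near a generic jet. The Jordan type is arbitrary and resonances are allowed. When each eigenvalue has one Jordan block, we determine exactly which structures have only quasitrivial deformations.
\end{abstract}

\section{Introduction}

Dubrovin and Zhang \cite{DZ} called a deformation of a bihamiltonian structure of hydrodynamic type quasitrivial if it can be removed by a change of variables that need not be polynomial in the derivatives. Liu and Zhang \cite{LZ2} showed that with one component every deformation has this property (see also \cite{Ba}). They closed their paper with the corresponding conjecture for flat pencils of metrics in $n$ components. For semisimple pencils, the setting in which the conjecture was first made \cite{LZ1}, it was proved by Dubrovin, Liu and Zhang \cite{DLZ}.

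Without semisimplicity, the closest work is that of Della Vedova, Lorenzoni and Savoldi \cite{DLS} on two component linear pencils. They proved quasitriviality up to order $\ve^2$ outside two exceptional cases, in which their computations suggested that it fails. Further non-semisimple examples are constructed in \cite{CMS}. Here we decide the question to all orders, for every deformation of a flat pencil of any Jordan type.

Let $\p=\p_x$ and let
\begin{equation}\label{lead}
P_a^{ij}=g_a^{ij}(u)\,\p+b^{ij}_{a,k}(u)\,u^k_x,\qquad a=1,2,
\end{equation}
be compatible Hamiltonian operators, holomorphic on a domain $M\subset\C^n$. As in \cite{DLZ}, every nonzero linear combination of $g_1,g_2$ is assumed to be generically nondegenerate. Put $P_\lm=P_2-\lm P_1$ and $g_\lm=g_2-\lm g_1$. The solutions $\lm=\mu(u)$ of $\det g_\lm=0$ are then nonconstant, and we call them the {\em roots}. A {\em deformation} is a pair of compatible Hamiltonian operators
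\begin{equation}\label{defo}
P^\ve_a=P_a+\sum_{k\ge1}\ve^k\sum_{l=0}^{k+1}A_{k,l;a}\,\p^l,\qquad a=1,2,
\end{equation}
where the entries of $A_{k,l;a}$ are differential polynomials of degree $k+1-l$ with holomorphic coefficients, and $u^{i,l}=\p^lu^i$ has degree $l$. It is {\em quasitrivial near a jet} $z$ if it is obtained from (\ref{lead}) by a quasi-Miura transformation
\begin{equation}\label{qm}
u\mapsto u+\sum_{k\ge1}\ve^kG_k(u,u_x,\dots,u^{(m_k)})
\end{equation}
whose coefficients are all holomorphic on one neighbourhood of $z$.

Fix a root $\mu$ and put $t=\mu(u)-\lm$. A {\em period} at $\mu$ is a formal Laurent series $h$ in $t$, with coefficients depending on $u$, such that
\begin{equation}\label{per}
P_\lm\,\dl h=\kappa(\lm)\,u_x
\end{equation}
for some function $\kappa$. Here $\dl$ is the variational derivative at fixed $\lm$. Thus the periods are the densities of those Casimirs and momenta of $P_\lm$ that are formally meromorphic at $\lm=\mu$. For a series whose coefficients may also depend on the derivatives of $u$, put
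\begin{equation}\label{res}
\Res\sum_jf_j\,t^j=\sum_{j\ge0}\frac1{j!}\Big(\frac1{\mu_x}\p\Big)^j\frac{f_{-j-1}}{\mu_x}.
\end{equation}
This is the residue in $x$ at the point where $\mu(u(x))=\lm$.

The following facts hold near a generic jet and are proved in section 2. Modulo functions of $\lm$, the periods have a basis $h_1,\dots,h_q$ over the functions of $\lm$, with $q\le n+1$. Each period extends to a solution $h^\ve=h+\sum_{k\ge 1}\ve^kh^{[k]}$ of $P^\ve_\lm\dl h^\ve=\kappa(\lm)u_x$, where the coefficients of the Laurent series $h^{[k]}$ are differential polynomials of degree $k$. The vector
\[
\rho^\ve=(\Res h_1^\ve,\dots,\Res h_q^\ve)=\sum_{k\ge0}\ve^k\rho^{[k]}
\]
is independent of the choice of extensions up to a term $\ve\,c(\mu)$. Near a generic jet the map $(\mu,\rho^{[0]})$ has constant rank. Its image is then a submanifold $\Sigma\subset\C\times\C^q$, which depends only on (\ref{lead}).

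\medskip
\noindent{\bf Main Theorem.}\ {\em There is a dense open set $\mathcal U$ of jets, depending only on (\ref{lead}), with the following property. A deformation (\ref{defo}) is quasitrivial near $z\in\mathcal U$ if and only if for each root $\mu$ there is a holomorphic vector function $c(\mu)$ such that, near $z$,
\begin{equation}\label{crit}
S\big(\mu,\rho^\ve-\ve\,c(\mu)\big)=0\quad\text{for every holomorphic function $S$ vanishing on $\Sigma$.}
\end{equation}}

In other words, the deformed residues must satisfy all the relations that the undeformed ones satisfy. The proof in \cite{LZ2} divides by the numbers $N+\frac12$, which reflect the exponent $-\frac12$ of the equation $P_\lm\theta=0$ at $t=0$. At a multiple root the exponents can be integers. We assume nothing about this singular point, so such resonances are allowed. The next result singles out the one resonance that is harmful.

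\begin{thm}\label{reg}
Let $z\in\mathcal U$ lie over $u_0\in M$. Suppose that near $u_0$ each eigenvalue of $g_2g_1^{-1}$ has one Jordan block.

(a) A deformation is quasitrivial near $z$ if and only if, for each root and each period $h$ without negative powers of $t$, the residue $\Res h^\ve$ has the form $\ve\,c(\mu)$.

(b) All deformations defined near $u_0$ are quasitrivial near $z$ if and only if there is no root $\mu$ and no germ $r(u)\not\equiv0$ at $u_0$ such that
\begin{equation}\label{exc}
P_\lm\,\dl\,\frac{r(u)}{\mu(u)-\lm}\quad\text{does not depend on }\lm .
\end{equation}

(c) If there is no such $r$, then $G_k$ can be chosen homogeneous of degree $k$ and polynomial in $u_x,u_{xx},\dots$ and in the $1/\mu_x$, where $\mu$ runs over the roots.
\end{thm}

As an example, take the family with variables $u,v$ and double root $\mu=u$
\begin{equation}\label{ex}
P_\lm=\begin{pmatrix}0&wt\,\p+u_x\\ wt\,\p+(w-1)u_x&2v\,\p+v_x\end{pmatrix},\qquad w\in\C\setminus\{0\},
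\end{equation}
which comprises the types N3, N4 and N6 of \cite{DLS}. The first component of (\ref{exc}) has the polar part $(1-w)r_vu_x/t$. If $r_v=0$, the second one begins with $(w+1)ru_x/t^2$. So $r$ can exist only for $w=1$ and $w=-1$, and there $r=v$ and $r=1$ respectively are solutions. Hence for $w\ne\pm1$ all deformations are quasitrivial to all orders, while each of the two exceptional cases of \cite{DLS} has deformations that are not.

For $w=-1$ such a deformation is easy to write down. Passing to the variable $v+\ve^2u_x^2/t$ only adds the term $\ve^2(4u_{xx}\p+2u_{xxx})$, a cocycle of the kind studied in \cite{OR}, to the lower right entry of (\ref{ex}). The period $h=v$ extends to $h^\ve=v-\ve^2u_x^2/t$, and $\Res h^\ve=-\ve^2u_x$.

Section 2 contains the proof of the Main Theorem and section 3 that of Theorem \ref{reg}. In section 4 we say what remains open.

\section{Proof of the Main Theorem}

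We begin with notation. A jet is a formal curve $u(x)$, and its neighbourhoods are pulled back from finite jet spaces. ``Generic'' refers to a dense open set that depends only on (\ref{lead}). Finitely many such sets occur, and $\mathcal U$ is their intersection. We work on a small connected neighbourhood $U$ of $z\in\mathcal U$. On $U$ the metric $g_1$ is invertible, the distinct roots $\mu_i$ are holomorphic, and $\mu_{i,x}$ and $\mu_i-\mu_j$ $(i\ne j)$ do not vanish. By \cite{DN}, $P_\lm=g_\lm\nabla_{u_x}$, where $\nabla$ is the Levi-Civita connection of $g_\lm$, and $\nabla$ is flat.

Let $\cA$ be the ring of holomorphic functions on $U$ that depend on finitely many jet variables, and let $\cB$ be generated over $\cA$ by all $(\mu_i-\lm)^{-1}$. For a fixed root $\mu$ we embed $\cB$ in $\cL=\cA((t))$. The elements of $\cA[[t]]$ are called {\em regular}, and $\equiv$ means equality modulo regular terms. A series has {\em finite order} if it involves finitely many jet variables altogether. Derivatives are taken at fixed $\lm$.

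A vector field $X\in\cL^n$ acts by $X(F)=\sum\p^lX^i\,\p F/\p u^{i,l}$. This makes sense when $X$ is regular or $F$ has finite order. For $F$ of finite order put $X_F=P_\lm\dl F$. The Lie derivative along a field of finite order satisfies
\begin{equation}\label{lie}
(L_XP_\lm)\,\dl F=[X,X_F]-X_{X(F)}.
\end{equation}
A {\em transformation} is an automorphism $\Phi=\cdots e^{\ve^2X_2}e^{\ve X_1}$ with $X_k\in\cB^n$. It {\em carries} $P_\lm$ to $P'$ if $\Phi X_F\Phi^{-1}=P'\dl(\Phi F)$ for all $F$. Thus $e^{\ve^kX}$ carries $P_\lm$ to $P_\lm+\ve^kL_XP_\lm+\cdots$. The transformations (\ref{qm}) are those that do not depend on $\lm$.

For $f\in\cA$ put
\[
f^\flat=\sum_{j\ge0}\frac{(-t)^j}{j!}\Big(\frac1{\mu_x}\p\Big)^jf .
\]
The map $f\mapsto f^\flat$ is a ring isomorphism onto the kernel of $\p$ in $\cL$, and $\mu^\flat=\lm$. Each $F\in\cL$ is uniquely of the form $\sum F_j^\flat t^j$. Evaluating the $F_j$ at a jet gives the {\em restriction of $F$ to the curve} $u(x)$, with $\lm=\mu(u(0))$. This is a Laurent series in $t$, or equivalently in $x$, and $\Res F$ is its residue in $x$. In particular
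\begin{equation}\label{r1}
\Res\p F=0,\quad \Res(f^\flat F)=f\Res F,\quad F\in(\Res F)^\flat\,\frac{\mu_x}{t}+\p\cL .
\end{equation}
A regular vector field $Z$ commutes with $\p$, so
\[
Z(f^\flat)=(\bar Zf)^\flat,\qquad \bar Zf=\Big(Zf-\frac{\p f}{\mu_x}\,Z\mu\Big)\Big|_{t=0}.
\]
The map $Z\mapsto\bar Z$ preserves commutators, and $\bar Z\mu=0$. Every vector field sends $\mu_x/t$ to a total derivative, so (\ref{r1}) gives
\begin{equation}\label{r2}
\Res Z(F)=\bar Z\Res F .
\end{equation}

A tangent vector at a jet is a variation of the curve, that is, an element of $\C[[x]]^n$. The residue pairing therefore identifies covectors with polar parts, and $1$-forms on $U$ with elements of $\cL^n$ modulo regular ones. For $F$ of finite order,
\begin{equation}\label{r3}
\dl F\equiv d'\Res F,\qquad\text{where}\quad d'f=df-\frac{\p f}{\mu_x}\,d\mu .
\end{equation}
Indeed, both sides vanish on the vector $\p$, and by (\ref{r2}) both take the value $\Res Z(F)$ on $\bar Z$.

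Finally, choose coordinates $(\mu,a)$ on $M$, with $a\in\C^{n-1}$, and write along a curve
\begin{equation}\label{hod}
a=a(t)=\sum_{k\ge0}a_kt^k,\qquad \frac{dx}{dt}=y(t)=\sum_{k\ge0}y_kt^k .
\end{equation}
Then $\mu,a_k,y_k$ are coordinates on $U$, and $y_0=1/\mu_x$. The $a_k$ have degree $0$ and the $y_k$ have degree $-1$. Written in the variable $t$, the operator $y(t)P_\lm$ does not contain the $y_k$.

\begin{prp}\label{darboux}
Near a generic jet the following statements hold.

(a) For each root there are periods $h_1,\dots,h_q$ such that, along each curve in $U$, the $\dl h_\al$ form a basis of the Laurent series $\theta$ with $P_\lm\theta\in\C u_x$ and $\res_x\la\theta,u_x\ra=0$. If $F$ has finite order and $P_\lm\dl F=\kappa(\lm)u_x$, then $\dl F=\sum C_\al(\lm)\,\dl h_\al$.

(b) For each deformation there is a transformation $\Phi$ that carries $P_\lm$ to $P^\ve_\lm$ and whose generators $X_k\in\cB^n$ are differential polynomials of degree $k$.

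(c) Let holomorphic functions $c_\al(\lm)$ be given at each root. Then there is $Y\in\cB^n$, linear in $u_x$ with coefficients depending on $u$ and $\lm$, such that $L_YP_\lm=0$ and $Y(h_\al)-c_\al(\lm)\mu_x/t$ is the total derivative of a series of finite order.
\end{prp}

\begin{prp}\label{key}
Let $X\in\cB^n$ be such that $L_XP_\lm$ has no poles at the roots. Suppose that, for each root, the vector $(0,\Res X(h_1),\dots,\Res X(h_q))$ is tangent to $\Sigma$ at $(\mu,\rho^{[0]})$. Then $X=G+X_H$ with $G\in\cA^n$ and $H\in\cB$. This holds on arbitrarily small neighbourhoods $U$ that do not depend on $X$.
\end{prp}

We first deduce the Main Theorem from these two propositions.

\begin{prf}[Proof of the Main Theorem]
Write $h=(h_\al)$. The extensions exist, since we can take $h^\ve=\Phi h$.

Let $h^\ve$ and $\tilde h^\ve$ be two systems of extensions whose terms have finite order but need not be polynomial or homogeneous. Applying Proposition \ref{darboux}(a) order by order gives $\dl h^\ve=A(\lm,\ve)\,\dl\tilde h^\ve$ with a matrix $A=1+O(\ve)$. By (\ref{r3}),
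\begin{equation}\label{amb}
\Res h^\ve=A(\mu,\ve)\Res\tilde h^\ve+C(\mu,\ve),\qquad C=O(\ve).
\end{equation}
If both systems are homogeneous, then $A=1$. Since $\rho^{[k]}$ has degree $k-1$, also $C=\ve\,c(\mu)$. This is the ambiguity stated in the Introduction.

{\em Sufficiency.} Assume (\ref{crit}), and replace $\Phi$ by $\Phi e^{-\ve Y}$ with $Y$ from Proposition \ref{darboux}(c). This subtracts $\ve\,c(\mu)$ from $\Res\Phi h$. Now $\Phi$ has two properties: it carries $P_\lm$ to an operator linear in $\lm$, and $S(\mu,\Res\Phi h)=0$ for each root and each $S$ vanishing on $\Sigma$.

Suppose that a transformation $\Phi=1+\ve^kX+\cdots$ has these two properties. Their terms of order $\ve^k$ are the hypotheses of Proposition \ref{key}, so $X=G+X_H$. Put
\[
\Phi'=e^{-\ve^kG}\,\Phi\,e^{-\ve^kX_H}=1+O(\ve^{k+1}).
\]
The right factor preserves $P_\lm$. It changes $h$ by total derivatives, because modulo total derivatives $X_H(h_\al)=-\kappa_\al\la\dl H,u_x\ra=0$. The left factor does not depend on $\lm$, and by (\ref{r2}) it acts on residues as $e^{-\ve^k\bar G}$. So $\Phi'$ has both properties again. By induction, the infinite product of the left factors carries $P^\ve_\lm$ to $P_\lm$.

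{\em Necessity.} Let a transformation $\Gamma$ independent of $\lm$ carry $P_\lm$ to $P_\lm^\ve$. By (\ref{r2}), $\sigma=\Res\Gamma h$ satisfies $S(\mu,\sigma)=0$ whenever $S$ vanishes on $\Sigma$. Apply (\ref{amb}) with $\tilde h^\ve=\Gamma h$, let $c(\mu)$ be the coefficient of $\ve$ in $C$, and put $\tilde\rho=\rho^\ve-\ve c$. Then $\tilde\rho=B(\sigma)$ for an affine map
\[
B(\xi)=\xi+\ve^kb(\xi)+\cdots,\qquad b(\xi)=A_k(\mu)\,\xi+C_k(\mu),
\]
where $k\ge1$ and $C_1=0$. It suffices to show that the vector field $b$ is tangent to $\Sigma$. For then its flow can be absorbed into $\sigma$, which raises $k$, and (\ref{crit}) follows by induction.

Let $E=\sum l\,u^{i,l}\p/\p u^{i,l}$ and $V=\sum\xi_\al\p/\p\xi_\al$. Homogeneity means that $(\ve\p_\ve-E)\tilde\rho=\tilde\rho$. In particular $V$ is tangent to $\Sigma$, and
\[
(\ve\p_\ve-E)\,S(\mu,\tilde\rho)=(VS)(\mu,\tilde\rho).
\]
The terms of order $\ve^k$ give $k\,bS+V(bS)=b(VS)$ on $\Sigma$. So the field $kb+[V,b]=kA_k\xi+(k-1)C_k$ is tangent to $\Sigma$, and so is its commutator $-(k-1)C_k$ with $V$. As $C_1=0$, both $C_k$ and $A_k\xi$ are tangent to $\Sigma$.
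\end{prf}

The proofs of the propositions rest on two lemmas about linear differential equations. They are versions with parameters of classical finiteness arguments, cf.\ \cite{Ma}.

\begin{lem}\label{ode}
Let $D=A\,\frac{d}{dx}+B$, where $A,B$ are square matrices of formal power series in $x$ and $\det A\ne0$. Let each coefficient be a holomorphic function of finitely many of a given sequence of parameters. Near a generic value of the parameters the following holds.

(a) The Laurent solutions of $D\theta=0$ have a basis that is holomorphic in the parameters, and they are determined by a fixed finite set of their coefficients.

(b) On polar parts, $D$ restricts to a map of constant rank between two holomorphic bundles of finite rank. This map has the same kernel and cokernel as $D$, both pointwise and on holomorphic sections.
\end{lem}

\begin{prf}
By the cyclic vector lemma \cite[II.1.3]{De}, applied over the field of fractions of our ring of series,
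\[
D=E_1\,{\rm diag}(1,\dots,1,\Lambda)\,E_2,
\]
where $E_1,E_2$ are invertible matrix differential operators and $\Lambda$ is a scalar one. Only finitely many series are inverted here. Away from the zeros of their lowest coefficients, the coefficients of $E_i^{\pm1}$ and $\Lambda$ are Laurent series holomorphic in the parameters. Generically we can normalize $\Lambda x^k=\beta(k)x^k+O(x^{k+1})$ with a monic polynomial $\beta$. Locally there is then $N$ such that $\beta(k)\ne0$ for $|k|>N$.

A solution of $\Lambda f=0$ has a pole of order at most $N$. Its coefficients $f_{-N},\dots,f_N$ satisfy a finite linear system and determine the others recursively. This gives (a) wherever the system has locally constant rank.

Let $\Pi_j$ be the space of polar parts of order at most $j$. The operators $E_i^{\pm1}$ raise pole orders by a bounded amount, and $\Lambda$ is invertible modulo $O(x^{-N})$. Hence there is $N_1$ such that every polar part lies in ${\rm Im}\,D+\Pi_{N_1}$, and there is $N_2$ such that $D^{-1}\Pi_{N_1}\subset\Pi_{N_2}$. Both statements hold pointwise and for sections. Generically $D^{-1}\Pi_{N_1}$ is a subbundle of $\Pi_{N_2}$, and its map to $\Pi_{N_1}$ has constant rank. This is the map in (b).
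\end{prf}

Call a germ of a differential form on $M$ {\em rational} if its coefficients are polynomials in $\lm$ and the $(\mu_i-\lm)^{-1}$ over the holomorphic functions of $u$.

\begin{lem}\label{dr}
Let $\nabla$ be a flat connection on a trivial bundle over $M$, whose matrix is rational and bounded at $\lm=\infty$. At a generic point $u_0$ the following holds.

(a) A closed rational form of degree at least $2$ and growth $O(\lm^j)$, $j\ge-1$, has a rational primitive with the same growth.

(b) At each root, let functions $c_\al(\lm)$ and formal Laurent flat sections $\sigma_\al$ of the dual bundle be given. Suppose that the $\sigma_\al$ are linearly independent along a curve through $u_0$ with $\mu_x\ne0$. Then there is a closed rational $1$-form $\beta=O(1/\lm)$ such that each $\la\sigma_\al,\beta\ra-c_\al(\lm)\,dt/t$ is the differential of a Laurent series.
\end{lem}

\begin{prf}
We first solve both problems near $\lm=\mu(u_0)$, in the coordinates $(t,a,\lm)$. Fix a small $R>0$. Let $\cE$ be the sheaf, on the $(a,\lm)$-space, of sections that are holomorphic near the disc $|t|\le R$ except for a pole at $t=0$. Let $\cE_+$ consist of those without a pole. We claim that the kernel $\mathcal K$ and the cokernel $\mathcal C$ of $\nabla_t$ on $\cE$ are coherent.

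Write $t^e\nabla_t=t^e\p_t+B$ with $e\ge1$ and $B$ holomorphic. On $\cE/\cE_+$ this operator is covered by Lemma \ref{ode}(b). On $\cE_+$ use the norms $\sum|f_j|R_1^j$ with $R<R_1<2R$. The inverse of $t^e\p_t:t^{N+1}\cE_+\to t^{N+e}\cE_+$ has norm at most $R^{1-e}/N$. So for large $N$ the corresponding block of $t^e\nabla_t$ is inverted by a Neumann series, and eliminating this block leaves a finite holomorphic matrix. The claim follows from the snake lemma.

The operators $\nabla_a$ induce flat connections on $\mathcal K$ and $\mathcal C$ relative to $\lm$. For coherent sheaves with such a connection, the de Rham complex is exact in positive degrees and taking horizontal sections is an exact functor \cite[I.2.23]{De}. The de Rham complex of $\nabla$ is the total complex of $\nabla_t$ acting on $\cE$-valued forms in $a$. It is therefore exact in degrees at least $2$, and each horizontal section of $\mathcal C$ is the class of the $dt$-component of a closed $1$-form. The first fact is the local form of (a).

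For (b), the $\sigma_\al$ are independent along the $t$-line through $(u_0,\mu(u_0))$. Indeed, a flat section vanishing on this line vanishes identically for this value of $\lm$. So the horizontal map $f\mapsto(\res_t\la\sigma_\al,f\ra)_\al$ from $\mathcal C$ to the trivial bundle is onto, and $(c_\al)$ lifts to a horizontal section. We obtain a closed $\beta$ for which the closed form $\la\sigma_\al,\beta\ra$ has residue $c_\al(\lm)$. This is the local form of (b).

It remains to glue. Take small disjoint discs $D_i$ around the $\mu_i(u_0)$ and a polydisc $M'\ni u_0$, such that the local solutions $\beta_i$ are defined on $M'\times D_i$ and $\mu_i(M')$ lies in a smaller closed disc $D_i'$. For $\lm$ outside the $D'_i$ we need one more solution $\beta_\infty$. In (a) the ordinary Poincar\'e lemma gives one with the required growth, and in (b) we take $\beta_\infty=0$. On $M'\times(D_i\setminus D_i')$ we have $\beta_i-\beta_\infty=\nabla f_i$. Cauchy integrals in $\lm$ give $f_i=f_i^+-f_\infty$, with $f_i^+$ holomorphic over $D_i$ and $f_\infty=O(1/\lm)$ holomorphic outside all $D_i'$. The forms $\beta_i-\nabla f_i^+$ and $\beta_\infty-\nabla f_\infty$ agree on the overlaps. The resulting form is meromorphic on $M'\times\mathbb P^1$, with poles only at the roots and at infinity, so it is rational.
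\end{prf}

\begin{prf}[Proof of Proposition \ref{darboux}]
(a) Consider the connection
\[
(h,\theta,\kappa)\mapsto(dh-\theta,\ \nabla\theta-\kappa\,g_\lm^{-1},\ d\kappa)
\]
on $\C\oplus T^*M\oplus\C$. It is flat, as one sees in flat coordinates of $g_\lm$, and its Laurent flat sections are the periods. Pull it back by $a=a(t)$ from (\ref{hod}). We get commuting operators $\nabla_t$ and $\nabla_k=\p/\p a_k+t^k\Gamma_a$, where $\Gamma_a$ is the connection matrix in the $a$-directions.

By Lemma \ref{ode}(a) the Laurent kernel of $\nabla_t$ is a bundle, on which the $\nabla_k$ act. For large $k$ they annihilate a given basis, because the determining coefficients of the result vanish. So the Frobenius theorem in finitely many variables gives a basis annihilated by all $\nabla_k$, and we may include $(1,0,0)$ in it. Its elements satisfy $\p\sigma/\p a_k=t^k\p\sigma/\p a_0$. After the substitution $a_0=a-\sum_{k\ge1}a_kt^k$ they depend only on $t,a,\lm$, and they are flat sections of the original connection. This gives the periods $1,h_1,\dots,h_q$.

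Now let $\theta=\dl F$ be as in the statement. If $l\ge1$ were the highest order of a derivative occurring in $\theta$, then $\p(P_\lm\theta)/\p u^{i,l+1}=g_\lm\,\p\theta/\p u^{i,l}$ would be nonzero for some $i$. So $\theta$ depends only on $u$ and $\lm$, and $\nabla\theta=\kappa g_\lm^{-1}$. Its coefficients in the basis $\dl h_\al$ are therefore independent of all $y_k$ and $a_k$.

(b) We follow the proof of Getzler's Darboux theorem \cite{Ge}, on densities as in \cite{Ba,LZ3,CPS}, and keep track of $\lm$. Densities of multivectors are polynomials in the $u^{i,l}$, $l\ge1$, and in odd variables $\p^l\theta_i$ of degree $l$. Consider the densities of $p$-vectors whose coefficients are rational and $O(\lm^{p-1})$. The Schouten bracket with $P_\lm$ is induced, up to sign, by a differential $D$ that commutes with $\p$. In flat coordinates $D\theta_i=0$ and $Du^i=g_\lm^{ij}\p\theta_j$.

Take the $\theta_i$ and the $Du^{i,l}$, $l\ge0$, as odd generators. Then $D$ becomes the de Rham differential on the jet space with coefficients in the flat bundles $\Lambda^jTM$, and the growth condition becomes $O(\lm^{j-1})$. Contraction with the Euler field $E$ is a homotopy onto the subcomplex of forms on $M$, where the degree equals the degree of the form. By Lemma \ref{dr}(a), closed densities of degree at least $2$ are exact.

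Let $Q$ be the density of a bivector of degree $k+1\ge2$ whose bracket with $P_\lm$ vanishes. Then $DQ=\p Q_1$, where $Q_1$ is found by integration by parts and so lies in our class. As $\p$ is injective in positive degree, $DQ_1=0$. Hence $Q_1=DQ_2$, and then $Q-\p Q_2=DQ_3$. So the bivector equals $L_XP_\lm$ with $X\in\cB^n$ of degree $k$. Removing the terms of $P^\ve_\lm$ one at a time gives $\Phi$. Only forms of degree at most $3$ occur, so the neighbourhood of $u_0$ shrinks only for $k\le2$.

(c) Apply Lemma \ref{dr}(b) to the flat connection $(H,\eta)\mapsto(dH-\eta,\nabla\eta)$ on $\C\oplus T^*M$, and to the flat sections
\[
\sigma_\al(H,\eta)=g_\lm(\eta,dh_\al)-\kappa_\al H
\]
of its dual. Let $\beta=(\beta_0,\beta_1)$ be the resulting form. By adding the differential of the section $(0,\beta_0)$ we make $\beta_0=0$. Then, locally and for fixed $\lm$, we have $\beta_1=\nabla dH$ for some function $H$. So $Y=g_\lm\beta_1(u_x)$ is locally Hamiltonian, and $Y(h_\al)=\la\sigma_\al,\beta\ra(u_x)$ has the required form.
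\end{prf}

\begin{prf}[Proof of Proposition \ref{key}]
Fix a root and consider the following system for a polar part $\psi$:
\begin{equation}\label{sys}
P_\lm\psi\equiv X,\qquad\Res\la\psi,u_x\ra=0 .
\end{equation}
The second equation says that $\p\phi\equiv\la\psi,u_x\ra$ for a unique polar part $\phi$. So Lemma \ref{ode}(b) applies to the pair $(\psi,\phi)$. It shows that the solutions with $X=0$ form a bundle $\cI$ of $1$-forms of finite rank. It also shows that (\ref{sys}) has a solution on $U$ if it has one along each curve.

The space of power series is the full dual of the space of polar parts, and $P_\lm$ is skew-symmetric. Hence (\ref{sys}) is solvable along a curve if $\res_x\la\theta,X\ra=0$ for all power series $\theta$ with $P_\lm\theta\in\C u_x$. Such a $\theta$ equals $\sum C_\al\dl h_\al$ with constants $C_\al$. It has no pole, so $\sum C_\al\,d'\rho^{[0]}_\al=0$ at this jet by (\ref{r3}). The tangency hypothesis now gives
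\[
\res_x\la\theta,X\ra=\sum C_\al\Res X(h_\al)=0 .
\]
Thus (\ref{sys}) has a solution $\psi$, which we regard as a $1$-form on $U$.

Let $F,K$ be polynomials in $u$. For each $1$-form $\omega$ with $\Res\la\omega,u_x\ra=0$ we have
\begin{equation}\label{pair}
\omega(\bar X_F)=-\Res\la P_\lm\omega,\dl F\ra .
\end{equation}
Our curves are immersed, so the restriction of $\dl F$ to a curve can have any Taylor polynomial. The common annihilator of the vectors $\bar X_F$ is therefore $\cI\oplus\C\,d\mu$. Also $\psi(\bar X_F)=-\Res X(F)$. From (\ref{r2}), (\ref{lie}) and $[X_F,X_K]=X_{X_F(K)}$ we get
\begin{align*}
d\psi(\bar X_F,\bar X_K)&=-\Res\big(X_FX(K)-X_KX(F)-XX_F(K)\big)\\
&=\Res\la(L_XP_\lm)\dl F,\dl K\ra=0 .
\end{align*}

For $X=0$ this says that the Pfaffian system $\cI\oplus\C\,d\mu$ is integrable. This system lives on a finite jet space. We may therefore take $U$ to be the preimage of a polydisc, in coordinates that include $\mu$ and the other first integrals. Such a choice is possible for all roots at once. Indeed, for distinct roots the systems $\cI\oplus\C\,d\mu$ are linearly independent, by Lemma \ref{indep} below.

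For the given $X$ the same computation says that $\psi$ is closed along the leaves. Radial integration in the leaves gives $f\in\cA$ with $\psi-d'f\in\cI$. By (\ref{r3}), $P_\lm\dl(f\mu_x/t)\equiv X$.

Do this for each root and put $H=\sum_if_i\,\mu_{i,x}/(\mu_i-\lm)$. Then $X-X_H$ lies in $\cB^n$ and has no poles, so it does not depend on $\lm$.
\end{prf}

\begin{lem}\label{indep}
Each root satisfies $g_\mu\,d\mu=0$, where $g_\mu=g_2-\mu g_1$. At each jet of $U$, the spaces $\cI\oplus\C\,d\mu$ belonging to distinct roots are linearly independent.
\end{lem}

\begin{prf}
The trace of the Christoffel symbols gives
\[
b^{ij}_{2,j}-\lm\, b^{ij}_{1,j}=\tfrac12\,g_\lm^{ik}\,\frac{\p}{\p u^k}\log\det g_\lm .
\]
The left side has no pole at $\lm=\mu$, so $g_\mu d\mu=0$. In particular the $d\mu_i$ are independent.

Now work along a fixed curve, with polar parts in $x$, and let $\lm_i$ be the value of $\mu_i$ at $x=0$. The $1$-form $d\mu_i$ is the polar part $d\mu_i/x$, whose leading coefficient lies in $\ker g_{\lm_i}$. The same holds for the leading coefficient of any nonzero $\psi\in\cI$, by the most singular term of $P_{\lm_i}\psi\equiv0$. Hence it holds for every nonzero element of $\cI\oplus\C\,d\mu_i$. The spaces $\ker g_{\lm_i}$ are eigenspaces of $g_1^{-1}g_2$ for distinct eigenvalues. So the most singular terms of a sum of such elements, one for each root, cannot cancel.
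\end{prf}

\section{Structures with only quasitrivial deformations}

Fix a root. By a {\em first integral} we mean a function $f\in\cA$ with $d'f\in\cI$, or equivalently with $\bar X_Ff=0$ for all polynomials $F(u)$. The bundle $\cI$ measures the resonances. In the example (\ref{ex}), $\Res(v\,t^{-k})$ is a first integral for $w=1/k$, and $\Res t^{-k}$ is one for $w=-1/k$, where $k=1,2,\dots$.

A variation of a jet with $\mu$ fixed changes $u$, at fixed $x$, by $(0,da(t))-u_x\,dx(t)$. Let $\psi$ be a polar part with $\la\psi,u_x\ra\equiv\p\phi$, and let $\psi_a$ denote its $a$-components. Integration by parts shows that the corresponding $1$-form is
\begin{equation}\label{form}
\psi=\res_t\big(\phi\,dy(t)+y(t)\la\psi_a,da(t)\ra\big)\quad{\rm mod}\ d\mu .
\end{equation}
We call the root {\em exceptional} if $\cI$ contains an element with $\phi=1/t$. Generically this property is locally constant. The next two propositions hold for any Jordan type.

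\begin{prp}\label{trunc}
Let the root $\mu$ be non-exceptional, and let $S$ vanish on $\Sigma$. If $S\big(\mu,\rho^{[0]}+\ve(\rho^{[1]}-c(\mu))\big)=0$, then $S(\mu,\rho^\ve-\ve\,c(\mu))=0$. In particular, if no root is exceptional, then every deformation without terms linear in $\ve$ is quasitrivial.
\end{prp}

\begin{prf}
For $Z=P^\ve_\lm\dl F$, formula (\ref{r2}) gives $\bar Z\rho_\al^\ve=-\Res\kappa_\al\la u_x,\dl F\ra=0$. So if $S(\mu,\rho^\ve-\ve c)=\ve^kf+\cdots$, then $f$ is a first integral. The components of $\rho^{[0]}$ are first integrals too. By the hypothesis, $f$ is a sum of products of derivatives of $S$ at $(\mu,\rho^{[0]})$, components of $\rho^{[1]}-c$, and at least one component of some $\rho^{[j]}$ with $j\ge2$.

Fix a jet in $U$. As $\mu$ is not exceptional, there is a power series $\eta(t)$ with $\eta(0)\ne0$ and $\res_t\phi\eta=0$ for all elements of $\cI$. By (\ref{form}), the line $y+\tau\eta$, with $\mu$ and the $a_k$ fixed, lies in a leaf for small $\tau$. So $f$ and $\rho^{[0]}$ are constant on it. So is $\rho^{[1]}$, which is the residue of a $1$-form on $M$ and does not depend on $y$. For $j\ge2$, $\rho^{[j]}$ is a polynomial in $y_0^{-1},y_0,y_1,\dots$, homogeneous of degree $1-j$ in $y$. It is thus a rational function of $\tau$ that tends to $0$ at infinity. Hence $f=0$.

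If the deformation has no terms linear in $\ve$, we can take $X_1=0$ in $\Phi$. Then $\rho^{[1]}=0$, and (\ref{crit}) holds with $c=0$.
\end{prf}

\begin{prp}\label{dress}
If (\ref{exc}) holds with $r(u_0)\ne0$, then some deformation defined near $u_0$ is not quasitrivial near $z$.
\end{prp}

\begin{prf}
Take a polynomial curve in $U$. Along it consider the operator $(\theta,\kappa)\mapsto(P_\lm\theta-\kappa u_x,\p\kappa)$ on holomorphic functions in a small disc, acting from those of class $C^1$ on the closed disc to the continuous ones. It is a compact perturbation of ${\rm diag}(g_\lm,1)\,\p$. Its index is therefore $n+1-{\rm ord}_x\det g_\lm\ge1$, cf.\ \cite{Ma}. So some nonzero combination of the $\dl h_\al$ has no pole along the curve, and by (\ref{r3}) $\Sigma$ has positive codimension. Choose $c\in\C^q$ such that $(0,c)$ is not tangent to $\Sigma$, and take $Y_0$ with $\Res Y_0(h)=c$ from Proposition \ref{darboux}(c).

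The function $r/\mu_x=\Res(r/t)$ is a first integral, and so is $f_0=(\mu_x/r)^N$. The integer $N\ge1$ will be chosen below. In the spirit of the dressing method, define power series $\Phi$ and $f$ in a parameter $s$ by $\Phi|_{s=0}=1$, $f|_{s=0}=f_0$ and
\begin{equation}\label{flow}
\dot\Phi=X_-\Phi,\quad \dot f=-\bar X_+f,\quad\text{where}\quad Y=\Phi Y_0\Phi^{-1},\quad f^\flat Y=X_-+X_+ .
\end{equation}
Here $X_-$ collects the negative powers of $t$. Let $\Phi$ carry $P_\lm$ to $P$. Then $\dot P=L_{X_-}P$ and $L_YP=0$.

{\em The operator $P$ is linear in $\lm$.} In this step we write $X_F=P\dl F$ and $H=f\mu_x/t$. We claim that $P$ is regular and that $X_F(f^\flat)=0$ for all polynomials $F(u)$. As in (\ref{pair}), the second statement means that $P\dl H$ is regular. Both hold at $s=0$. Assume them modulo $s^k$, and compute modulo $s^k$. We have
\[
[X_-+X_+,X_F]=f^\flat[Y,X_F]=P\big(f^\flat\dl(YF)\big),
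\]
so (\ref{lie}) gives
\[
\dot P\,\dl F=-[X_+,X_F]+P\chi,\qquad\chi=f^\flat\dl(YF)-\dl(X_-F).
\]
Put $e=\Res YF$. By (\ref{r3}), $\chi\equiv f\,d'e-d'(fe)\equiv-e^\flat\dl H$. So $P\chi$ is regular. Since $\dl F$ has arbitrary Taylor polynomials along each curve, $\dot P$ is regular.

Next, $\overline{P\chi}\,f=\Res\la\dl H,P\chi\ra=0$. Indeed, the term $-e^\flat\dl H$ of $\chi$ contributes nothing by skew-symmetry, and the regular remainder contributes nothing because $P\dl H$ is regular. Hence
\[
\frac{d}{ds}X_F(f^\flat)=-[X_+,X_F](f^\flat)+X_F(\dot f^\flat)=X_F\big(X_+f^\flat+\dot f^\flat\big)=0 .
\]
This proves the claim modulo $s^{k+1}$, and so to all orders. The field $X_-$ has no poles at the other roots and is $O(1/\lm)$. So $P+\lm P_1$ has no poles and is bounded at infinity, which means that it does not depend on $\lm$.

{\em The operator $P$ is polynomial in the derivatives.} Give the weight $2$ to $t$ and $0$ to functions of $u$. For $l\ge1$ give the weight $2-l$ to $\p^l\mu$ and $-l$ to $\p^la$. The weight of a series is the infimum of the weights of its monomials. The operator $\p$ lowers weights by at most $1$, so $\flat$ does not lower them. A vector field whose components have weight at least $m$ adds at least $m-2$ to weights.

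Choose $N$ so that $Y_0$ has weight at least $2-N$. We use (\ref{flow}), $\dot Y=[X_-,Y]$ and $\bar X_+f=X_+(f^\flat)|_{t=0}$. Induction on the power of $s$ shows that $Y$, $f$ and $X_\pm$ have weights at least $2-N$, $N$ and $2$ respectively. Only $t$ and $\mu_x$ have positive weight, and only they occur in denominators. Each monomial of $X_-$ contains a negative power of $t$, so it contains a positive power of $\mu_x$. Thus $X_-$, $\Phi$ and $P$ are polynomial in the derivatives.

The coefficient of $s^j$ in $X_-$ has degree $(j+1)(N+1)$. So for $s=\ve^{N+1}$ the operator $P$ is a deformation, and
\[
\rho^\ve=\Res\Phi h=\rho^{[0]}+\ve^{N+1}f_0\,c+\cdots .
\]
Suppose that (\ref{crit}) held with some vector $c'(\mu)$. The terms of order $\ve$ would show that $c'(\mu)$ is everywhere tangent to $\Sigma$. Translation by it would then preserve $\Sigma$, and we could take $c'=0$. The terms of order $\ve^{N+1}$ would make $c$ tangent to $\Sigma$, contrary to its choice.
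\end{prf}

When the root has one Jordan block, the first integrals can be described completely.

\begin{lem}\label{lin}
Suppose that $\dim\ker g_\mu=1$. Then near a generic jet $\cI$ has a basis $d'\ell_1,\dots,d'\ell_p$, where $\ell_j=\Res F_j$ and
\[
F_j=r_j(u)\,t^{-k_j-1}+\cdots,\qquad r_j(u_0)\ne0,\quad 0\le k_1<\dots<k_p,
\]
are polynomials in $1/t$ without constant term, with coefficients depending only on $u$. The root is exceptional if and only if (\ref{exc}) has a solution $r\not\equiv0$, and then there is a solution with $r(u_0)\ne0$.
\end{lem}

\begin{prf}
Consider a nonzero solution $\psi$ of (\ref{sys}) with $X=0$, along any curve with $\mu_x\ne0$. Its leading coefficient lies in $\ker g_\mu$, which is spanned by $d\mu$ by Lemma \ref{indep}. So if $\psi$ has a pole of order $k+2$, then $k\ge0$, the pole of $\phi$ has order exactly $k+1$, and that of $\psi_a$ has order at most $k+1$. In particular,
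\begin{equation}\label{tame}
\text{the $1$-form $\psi$ contains some $dy_k$.}
\end{equation}

Generically $\cI$ thus has a basis $\psi_j$, independent of $y$ as series in $t$, with distinct and constant pole orders $k_j+2$. Put $\ell_j=\res_t\phi_jy$ and work modulo $d\mu$. By (\ref{form}),
\[
\psi_j=d\ell_j+\gamma_j,\qquad\gamma_j=\res_t\,y\,\big(\la\psi_{j,a},da(t)\ra-d\phi_j\big).
\]
The form $\gamma_j$ is a combination of the $da_k$, with coefficients linear in $y_0,\dots,y_{k_j}$.

Let $\eta$ be a vector in the $y$-directions that is annihilated by all $d\ell_i$. By integrability, the contraction of $d\psi_j$ with $\eta$ lies in $\cI$. It equals $\gamma_j|_{y=\eta}$, so it vanishes by (\ref{tame}). Hence $\gamma_j=\sum_{i\le j}\gamma_{ji}\ell_i$, with $1$-forms $\gamma_{ji}$ that do not involve $y$. Integrability now says that the connection $d+(\gamma_{ji})$ is flat. After a triangular change of basis, all $\gamma_j$ vanish.

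Then $\p\phi_j/\p a_k\equiv t^k\p\phi_j/\p a_0$. As in the proof of Proposition \ref{darboux}(a), $\phi_j$ is the polar part of the restriction of some $F_j(u,\lm)$ to the curve, and $\ell_j=\Res F_j$.

The root is exceptional exactly when $p\ge1$ and $k_1=0$, and then $r=r_1$ solves (\ref{exc}). Conversely, a solution $r$ gives, wherever $r\ne0$, the element $\dl(r/t)$ of $\cI$ with a pole of order $2$. So $k_1=0$.
\end{prf}

\begin{prf}[Proof of Theorem \ref{reg}]
(a) The components of $\rho^{[0]}$ are first integrals that are linear in $y$. By Lemma \ref{lin} they are linear combinations of the $\ell_j$, with coefficients depending on $\mu$. So $\Sigma$ is cut out by linear equations, which correspond to the periods with $\Res h=0$. By (\ref{r3}), $\Res h=0$ implies that $\dl h$, and hence $h$, is regular. The converse is clear. So (a) is a restatement of (\ref{crit}).

(b) If $r$ exists, apply Lemma \ref{lin} and Proposition \ref{dress}. Otherwise no root is exceptional. For a regular period $h$, the series $\Res h^\ve$ begins with $\ve\Res h^{[1]}$, so $\Res h^{[1]}$ is a first integral. It does not depend on $y$, so it is a function of $\mu$ by (\ref{tame}). Proposition \ref{trunc}, applied to the linear equations of $\Sigma$, now gives (\ref{crit}).

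(c) By Lemma \ref{indep} we can include all the roots among the coordinates on $M$. Let $M'$ be a small polydisc around $u_0$, inside the projection of $U$. Let $\cR$ be the ring of polynomials in the derivatives and in the $1/\mu_{i,x}$, with coefficients holomorphic on $M'$. Suppose that the field $X$ in Proposition \ref{key} has degree $k$ and coefficients in $\cR$, and is linear in $u_x$ if $k=1$. We show that $\dl H$ can be chosen of degree $k-1$ with coefficients in $\cR$. The induction in the proof of the Main Theorem then gives (c).

Fix a root. Normalize the solution $\psi$ of (\ref{sys}) so that it contains none of the $dy_{k_j}$. It is then the unique solution of a finite linear system over $\cR$. So it is a homogeneous $1$-form of degree $k-2$, with coefficients in the field of fractions of $\cR$.

Suppose that $\psi$ has a polar hypersurface $W$ in the set where $u\in M'$ and all $\mu_{i,x}\ne0$. Along $W$ the system (\ref{sys}) with $X=0$ has more than $p$ independent solutions with poles of bounded order, and this condition does not involve $y$. So near a general point $W$ has a reduced equation $\Delta=0$ that is independent of $y$. Write $\psi=\psi_0/\Delta^e$ with $\psi_0|_W\ne0$. On $W$, the form $\psi_0$ solves (\ref{sys}) with $X=0$. Since $\psi$ is closed along the leaves,
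\[
d\Delta\wedge\psi_0\wedge d\mu\wedge d\ell_1\wedge\dots\wedge d\ell_p=0\quad\text{on }W .
\]
By the normalization, $d\Delta\wedge\psi_0\wedge d\mu=0$ on $W$. By (\ref{tame}), $d\Delta\wedge d\mu=0$ on $W$. So $W$ is a level set of $\mu$. But such a set meets $U$, where $\psi$ is holomorphic. This contradiction shows that $\psi$ has coefficients in $\cR$.

All $k_j$ are positive, so the $\ell_j$ can replace the $y_{k_j}$ as polynomial generators of $\cR$. Termwise integration along the leaves gives
\[
\psi=d'f_0+\sum_i\varphi_i(\mu,\ell)\,d'\log\mu_{i,x}\quad{\rm mod}\ \cI ,
\]
where $f_0\in\cR$ and the polynomials $\varphi_i$ in $\ell$ have degree $k-2$. The $\ell_j$ have degree $-1$. So $\varphi_i=0$ for $k>2$, and $\varphi_i=\varphi_i(\mu)$ for $k=2$. For $k=1$ the argument above works without inverting the derivatives of the other roots, and by (\ref{form}) $\psi$ is polynomial in $y$ modulo $d\mu$. So again $\varphi_i=0$.

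In all cases we can take $f=f_0+\sum\varphi_i(\mu)\log\mu_{i,x}$. The gradient $\dl(f\mu_x/t)$ contains only negative powers of $t$, so it is determined by $d'f$ through (\ref{r3}). It therefore has degree $k-1$ and coefficients in $\cR$.
\end{prf}

\section{Conclusion}

Pairing the expression (\ref{exc}) with $d\mu$ gives the leading term $\frac32\,r\mu_x\,g_1(d\mu,d\mu)\,t^{-2}$. At a simple root $g_1(d\mu,d\mu)\ne0$, so there is no solution $r$. Theorem \ref{reg} therefore contains the quasitriviality theorems of \cite{LZ2,DLZ} for holomorphic structures at generic points. Those papers also allow smooth coefficients, and \cite{DLZ} proves the bound $m_k\le[3k/2]$. We have not extended either point to the non-semisimple case.

For roots with several Jordan blocks, the Main Theorem still decides the quasitriviality of each given deformation. We have not found the exact list of such structures that have only quasitrivial deformations. Propositions \ref{trunc} and \ref{dress} leave two cases open: deformations with a term linear in $\ve$, and exceptional roots for which (\ref{exc}) has no solution.

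\end{document}
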